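\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\bo}{\{0,1\}}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\zp}{\mathbf{0}'}

\title{No short lists with short programs for functions\\
in any numbering with the Kolmogorov property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider any numbering $\{\phi_p\}$ of the computable functions that has the Kolmogorov property, and a computable nondecreasing function $\eps$. Suppose that an algorithm turns each program $p$ into a list containing an equivalent program within $\eps(|p|)$ bits of the minimal length. We prove that infinitely often the list has at least $2^{|p|-\eps(|p|)-O(1)}$ elements, even if the algorithm has an oracle for the halting problem. This bound is tight. Vereshchagin obtained it for optimal G\"odel numberings and algorithms without an oracle. Under the Kolmogorov property alone the previous lower bound was quadratic, and our result settles the shortlist problem for functions posed by Teutsch and Zimand. We also show that the analogous statement for strings is false.
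\end{abstract}

\section{Results}

Fix an integer $m\ge0$. By a \emph{numbering} we mean a computable partial function $\phi$ of $m+1$ binary strings, whose values are binary strings. Fixing its first argument $p$, we get a function $\phi_p$ of $m$ variables, and $p$ is a \emph{$\phi$-program} for that function. When $m=0$, a numbering is called a \emph{machine}, and its halting programs describe strings. We write $C_\phi(f)$ for the length of a shortest $\phi$-program for $f$, and $C_{\phi,L}(f)$ for the length of a shortest one in the set $L$ (infinity if there is none). Logarithms are binary.

A numbering $\phi$ has the \emph{Kolmogorov property} if $C_\phi(f)\le C_\psi(f)+O(1)$ for each numbering $\psi$, with a constant independent of $f$. It is an \emph{optimal G\"odel numbering}~\cite{schnorr} if each $\psi$ has a total computable \emph{translator} $\tau$ with $\phi_{\tau(p)}=\psi_p$ and $|\tau(p)|\le|p|+O(1)$. The second requirement is strictly stronger~\cite{tz}: the first one says that short programs exist, but gives no means of finding them.

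A \emph{list function} $L$ assigns a finite set of strings $L(p)$ to every string $p$. It is \emph{$\zp$-computable} if some algorithm with an oracle for the halting problem prints $L(p)$ on every input $p$ and halts. This covers computable lists, and also finite lists that are merely enumerable given $p$.

How small can $L(p)$ be if it has to contain a nearly shortest program for $\phi_p$? The question goes back to Bauwens, Makhlin, Vereshchagin and Zimand~\cite{bmvz}. For optimal G\"odel numberings with $m=0$, they computed from a string $x$ a list of $O(|x|^2)$ programs, one of which describes $x$ and is shortest up to $O(1)$ bits. Vereshchagin~\cite{v} showed that nothing similar is possible when the input is a program. If $\phi$ is an optimal G\"odel numbering and $L$ is computable, then for every $k$ there is $p$ with $k\le|p|\le k+O(1)$ and
\begin{equation}\label{eq:v}
C_\phi(\phi_p)\le\log(\#L(p)+2)+O(1),\qquad C_{\phi,L(p)}(\phi_p)\ge|p|-O(1).
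\end{equation}
So lists with overhead $\eps$ must infinitely often have $2^{|p|-\eps-O(1)}$ elements. His proof treats strings first and depends on computable translators.

Our main theorem removes the need for translators and allows the halting oracle. Given a list function $L$, put
$$
s(k)=\max_{|p|\le k}\#L(p),\qquad n(k)=\lceil\log(s(k)+1)\rceil,
$$
and let $d(k)$ be the number of $k'\le k$ with $n(k')=n(k)$. Note that $d(k)=1$ whenever $n(k)>n(k-1)$, which happens infinitely often if the list sizes are unbounded.

\begin{theorem}\label{th:main}
Let $m>0$, let $\phi$ have the Kolmogorov property, and let $L$ be a $\zp$-computable list function. There is a constant $c$ such that for every $k\ge c$ some string $p$ with $k-c\le|p|\le k$ is a $\phi$-program for a function with finite domain and satisfies
$$
C_\phi(\phi_p)\le n(k)+2\log d(k)+c,\qquad C_{\phi,L(p)}(\phi_p)\ge k-c.
$$
\end{theorem}

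\begin{corollary}\label{cor}
Let $\phi,L$ satisfy the assumptions of Theorem~\ref{th:main}. Let $\eps:\mathbb N\to\mathbb N$ be nondecreasing, and assume that
\begin{equation}\label{eq:overhead}
C_{\phi,L(p)}(\phi_p)\le C_\phi(\phi_p)+\eps(|p|)\quad\text{for all }p.
\end{equation}
\begin{itemize}
\item[(a)] If $\eps$ is computable, or if the sizes $\#L(p)$ are unbounded, then $\#L(p)\ge2^{|p|-\eps(|p|)-O(1)}$ for infinitely many $p$.
\item[(b)] In any case, $s(k)\ge2^{k-\eps(k)-2\log(\eps(k)+1)-O(1)}$ for all $k$.
\end{itemize}
\end{corollary}

\begin{proof}[Proof of the corollary]
All lists are nonempty, so $s(k)\ge2^{n(k)-1}$. Theorem~\ref{th:main} and~\eqref{eq:overhead} give
\begin{equation}\label{eq:star}
k-\eps(k)\le n(k)+2\log d(k)+O(1).
\end{equation}

(a) Suppose the sizes are unbounded, and take any of the infinitely many $k$ with $n(k)>n(k-1)$. Then $d(k)=1$, and $s(k)=\#L(p)$ for some $p$ of length exactly $k$. By~\eqref{eq:star} these $p$ are as required. Moreover, $\#L(p)\to\infty$ along them.

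Suppose now that the sizes are bounded and $\eps$ is computable. It suffices to show that $g(k)=\max(0,k-\eps(k))$ is bounded. If it is not, add the first $g(|p|)$ binary strings to $L(p)$. The new lists have unbounded sizes $g(|p|)+O(1)$. By the previous paragraph, $g(|p|)+O(1)\ge2^{g(|p|)-O(1)}$ along a sequence of strings with $g(|p|)\to\infty$, which is impossible.

(b) Replace $L(p)$ by $\{p\}\cup\{q\in L(p):|q|<|p|\}$. This preserves~\eqref{eq:overhead} and at most doubles the size. Now $n(k')\le k'+1$ for all $k'$, so $d(k)\le y$, where $y=k-n(k)+2$. By~\eqref{eq:star}, $y\le\eps(k)+2\log y+O(1)$. Hence $y=O(\eps(k)+1)$, and substituting this back we get $y\le\eps(k)+2\log(\eps(k)+1)+O(1)$.
\end{proof}

\begin{example}
The lists used in~\cite{v} to show tightness also match~(a). Let $\eps(k)\le k$ be computable, and let $L(p)$ consist of $p$ and all strings shorter than $|p|-\eps(|p|)$. Its size is $2^{|p|-\eps(|p|)}$. Either it contains a shortest program for $\phi_p$, or $p$ itself is short enough for~\eqref{eq:overhead}.
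\end{example}

Teutsch and Zimand~\cite{tz} studied lists for numberings with the Kolmogorov property. Corollary~\ref{cor} compares with their work as follows.
\begin{itemize}
\item They proved that a computable list containing the minimal program for $\phi_p$ needs size $\Omega(|p|^2)$. As far as we know, this was the best bound valid for all such numberings. Part~(b) gives the optimal bound $s(k)=\Omega(2^k)$ for all $k$, even with constant overhead and the halting oracle.
\item Their \emph{shortlist problem for functions} asks whether a numbering with the Kolmogorov property admits computable lists of size polynomial in $|p|$ with overhead $O(\log|p|)$. The paper~\cite{v} rules this out for optimal G\"odel numberings. Part~(b) rules it out in all cases, as it gives $s(k)\ge2^{k-O(\log k)}$.
\end{itemize}

In one respect~\eqref{eq:v} is finer than Theorem~\ref{th:main}. It involves the size of the individual list $L(p)$ rather than the maximum $s(k)$, so the overhead may depend on $p$ itself and not only on its length. We do not know whether the Kolmogorov property suffices for that. For optimal G\"odel numberings we can keep the individual sizes and still allow the oracle.

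\begin{theorem}\label{th:goedel}
Let $m>0$, let $\phi$ be an optimal G\"odel numbering, and let $L$ be a $\zp$-computable list function with $\#L(p)\to\infty$ as $|p|\to\infty$. Then~\eqref{eq:v} holds for infinitely many $p$.
\end{theorem}

\begin{remark}
Neither theorem holds for the oracle $\mathbf 0''$, which decides whether $\phi_p=\phi_q$ and thus finds a shortest program. For $m=0$ the oracle $\zp$ already does so.
\end{remark}

In~\cite{v} the bound for functions is deduced from the bound for strings. Theorem~\ref{th:main} cannot be obtained in this way, because for strings it is false even without an oracle.

\begin{theorem}\label{th:strings}
For every $\alpha>0$ there are a machine $U$ with the Kolmogorov property and a computable list function $L$ such that $\#L(p)\le2^{\alpha|p|}$ for all $p$, and $L(p)$ contains a shortest $U$-program for $U(p)$ whenever $U(p)$ is defined.
\end{theorem}

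\section{The proofs}

We present the main construction as a game; see~\cite{msv} for this general method. From~\cite{v} we take the idea of choosing a simple object for which a given list has no short program yet, so that the opponent must spend a new short program on it. Without a translator two difficulties arise. We do not know which $\phi$-program will imitate the function we are building, and hence which list to avoid. And a program that imitates it for a while may later extend its graph and escape. We handle the first difficulty by waiting until the opponent reuses a program. We handle the second by ensuring that many of the programs that escape can never be used again.

\medskip
\textbf{The game.} The parameters are positive integers $T,M,K,D$, finite sets $Q\subseteq B$, and sets $N(p)\subseteq Q$ for $p\in B$, such that
$$
\#B\le TK/2,\qquad\#Q\le K/M,\qquad\#N(p)\le D.
$$
Alice owns $K$ sets $X_a$ and $MD$ sets $S_j$, all consisting of even natural numbers. Bob owns sets $W_p\subseteq\mathbb N$ for $p\in B$. Initially these are arbitrary finite sets. The players move in turn forever, each time adding finitely many numbers (possibly none) to their own sets. Alice wins if her sets change only finitely many times and, in the limit, one of the following holds:
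\begin{itemize}
\item[(W1)] some $X_a$ differs from every $W_p$;
\item[(W2)] for some $p\in B$ and some $j$ we have $W_p=S_j$, while $W_q\ne S_j$ for all $q\in N(p)$.
\end{itemize}
In the application $W_p$ is the graph of $\phi_p$, and $Q$ is the set of short programs. The sets $X_a$ will have long descriptions and the sets $S_j$ short ones. It is essential that $M$ below does not depend on $K$ or $D$.

\begin{lemma}\label{lem}
Given $T$, one can compute $M$ such that Alice has a winning strategy for all values of the other parameters and all initial positions. The strategy is computable uniformly in these data.
\end{lemma}

\begin{proof}
Let $\eta=1/(8T)$ and $\gamma=\eta^T$. Let $R$ be the least integer with $\sum_{t=1}^R1/t>T/\gamma$, and put $M=2R/\gamma$.

Alice plays in rounds. Between rounds she keeps a collection of \emph{groups} $(A,Z)$. Here the $A$'s are disjoint sets of indices $a$. The \emph{base} $Z$ is a finite set of even numbers that includes $X_a$ for all $a\in A$, and also every $S_j$ not used so far. An index that belongs to no group is \emph{discarded}. At first there is one group, which contains all $K$ indices and whose base is the union of all Alice's sets. Between rounds, call $p\in B$ \emph{alive} if $W_p$ is included in the base of some group, and \emph{dead} otherwise.

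A round is applied to a nonempty group $(A,Z)$ with $\#Q\le\gamma\#A$, and uses at most $T(TD+1)$ of the sets $S_j$. We will establish the following property.
\begin{itemize}
\item[$(*)$] If the round never ends, Alice wins. If it ends, the group is replaced by at most two groups, and some number $u$ of its indices are discarded. Dead elements of $B$ remain dead, and at least $\max(Tu,\gamma\#A)$ alive elements become dead.
\end{itemize}

Let us first derive the lemma from $(*)$. Alice plays up to $R$ rounds, always on a largest group. She has enough sets $S_j$, since $RT(TD+1)\le2RT^2D\le MD$. At most $TK/2$ elements can die, so at most $K/2$ indices are ever discarded. Before round $t\le R$ there are at most $t$ groups. Thus the largest has $\#A\ge K/(2t)$, and $\#Q\le\gamma K/(2R)\le\gamma\#A$, as required. If all $R$ rounds ended, the number of dead elements would be at least
$$
\sum_{t=1}^R\frac{\gamma K}{2t}>\frac{TK}2\ge\#B.
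$$
So some round never ends, and Alice wins.

\medskip
\textbf{The round.} Alice reserves disjoint sets $J_1,\dots,J_T$, each consisting of $TD+1$ indices of unused sets $S_j$. She chooses distinct even numbers $e_a$ for $a\in A$ and $h_j$ for $j\in J_1\cup\dots\cup J_T$, which at this moment occur in no base and in no set of either player. We call them \emph{markers}. She puts $A_1=A$, and $P_a=\emptyset$ for $a\in A$. The set $P_a$ will collect Bob's answers to the moves of $X_a$.

The round has at most $T$ phases. Phase $i$ processes the set $A_i$ and produces a subset $A_{i+1}\subseteq A_i$. Write
$$
Z_i=Z\cup\{e_a:a\in A\setminus A_i\}\cup\{h_j:j\in J_1\cup\dots\cup J_{i-1}\}.
$$
During a phase Alice \emph{binds} some elements of $Q$ to indices $j\in J_i$, and makes \emph{records} $(p,j,b)$, meaning that $W_p$ has escaped from $S_j$ by acquiring the number $b$. Each phase starts with no bindings and no records.

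In phase $i$ Alice first sets $S_j:=Z_i\cup\{h_j\}$ for all $j\in J_i$. Then she does the following for each $a\in A_i$ in turn.
\begin{enumerate}
\item Call $j\in J_i$ \emph{admissible} if no element of $\bigcup_{p\in P_a}N(p)$ is bound to $j$. Choose an admissible $j$ for which the number of records of the form $(\,\cdot\,,j,e_a)$ is smallest.
\item Set $X_a:=S_j\cup\{e_a\}$. Wait until $W_p=X_a$ for some $p\in B$, and fix such a $p$. If $p\notin P_a$, add $p$ to $P_a$, put $a$ into $A_{i+1}$, and skip step~3.
\item Set $S_j:=X_a$. Wait until either $W_q=S_j$ for some $q\in N(p)$, or $W_p\ne S_j$. In the first case bind one such $q$ to $j$. Otherwise choose $b\in W_p\setminus S_j$ and make the record $(p,j,b)$.
\end{enumerate}
She stops after the first phase $i$ with $\#A_{i+1}<\eta\#A_i$, or after phase $T$ if there is no such phase. Then she forms the new groups as described in the two cases below.
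\textbf{End of the round.}

\medskip
\emph{The moves are legal.} By induction, when phase $i$ begins we have $X_a\subseteq Z_i\cup\{e_a\}$ for $a\in A_i$, and $X_a\subseteq Z_i$ for $a\in A\setminus A_i$. So every assignment only adds numbers. Throughout phase $i$, the set $S_j$ with $j\in J_i$ consists of $Z_i$, the marker $h_j$, and the markers $e_a$ of those $a$ that have reached step~3 with this $j$. In particular, $S_j\subseteq Z_{i+1}$, and the sets $S_j\setminus Z_i$ for $j\in J_i$ are pairwise disjoint.

If $q$ is bound to $j$, then $h_j\in W_q$, so $q$ cannot be bound to another index in this phase. As $\#P_a=i-1\le T-1$ in step~1, at most $(T-1)D$ indices are inadmissible. Hence \emph{at least two indices are admissible}. Admissibility also prevents $q$ from being bound twice to the same index. Hence \emph{step~3 ends with a binding at most $\#Q$ times per phase}.

If Alice waits forever in step~2, then (W1) holds: a set that equals the finite set $X_a$ in the limit equals it from some moment on. For the same reason, if she waits forever in step~3, then (W2) holds. From now on assume that all waits end.

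\emph{The sets $P_a$.} Consider the sets $P_a$ for $a\in A_i$ after phase $i-1$ (we allow $i=T+1$). When $p$ entered $P_a$, we had
$$
e_a\in W_p\subseteq Z_i\cup\{e_a\}.
$$
The right-hand side contains no $e_{a'}$ with $a'\in A_i\setminus\{a\}$. Since $W_p$ only grows, these sets $P_a$ are pairwise disjoint. Moreover, $W_p$ contained no markers when the round began, so at that time $W_p\subseteq Z$. Thus all elements of these sets were alive when the round began.

In both cases below, each new base is the union of $Z$ and some markers. If $p$ was dead when the round began, then $W_p$ has an element outside $Z$ that is not a marker. So $p$ remains dead. Recall also that the bases of the other groups contain no markers of this round.

\emph{Case 1: $\#A_{i+1}\ge\eta\#A_i$ for all $i\le T$.} Alice discards $A_{T+1}$ and replaces the group by $(A\setminus A_{T+1},Z_{T+1})$. Here $u=\#A_{T+1}\ge\gamma\#A$. If $a\in A_{T+1}$ and $p\in P_a$, then $W_p$ contains $e_a$, which belongs to no base. So $p$ is now dead. There are $Tu$ such elements, and $(*)$ holds.

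\emph{Case 2: the round stops after a phase $i$ with $\#A_{i+1}<\eta\#A_i$.} Alice discards $A_{i+1}$, so $u<\eta\#A_i$. Since $\#A_i\ge\eta^{T-1}\#A$, we also have $\#Q\le\gamma\#A\le\eta\#A_i$. The number of records made in phase $i$ is therefore at least
$$
\#A_i-u-\#Q\ge(1-2\eta)\#A_i\ge\#A_i/2.
$$
Their first components come from different sets $P_a$ with $a\in A_i$. So they are distinct and were alive when the round began.

Call a record $(p,j,b)$ \emph{spoiled} if $b\in S_j$ at the end of the phase. In that case $b=e_a$ for some $a$ that was processed after the record was made and for which $j$ was chosen in step~1. At that step some $j'\ne j$ was admissible too, and there were at least as many records $(\,\cdot\,,j',e_a)$ as records $(\,\cdot\,,j,e_a)$. The former are not spoiled, because $e_a$ never enters $S_{j'}$. Thus, for each $b$, at most half of the records with last component $b$ are spoiled. At least $\#A_i/4$ records are unspoiled.

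Split $J_i$ into two parts $J',J''$ uniformly at random, and put
$$
Z'=Z_i\cup\bigcup_{j\in J'}S_j,\qquad Z''=Z_i\cup\bigcup_{j\in J''}S_j.
$$
Let $(p,j,b)$ be unspoiled. Then $W_p$ contains both $h_j$ and $b$, and neither of them is in $Z_i$. Among the sets of this phase, $h_j$ belongs only to $S_j$, while $b$ belongs to at most one set, which is not $S_j$. So with probability at least $1/2$ neither $Z'$ nor $Z''$ includes $W_p$. By exhaustive search Alice finds a splitting for which this happens for at least $\#A_i/8$ records.

For every $a\in A\setminus A_{i+1}$ the set $X_a$ is included in $Z'$ or in $Z''$. Alice distributes these indices accordingly between two new groups with bases $Z'$ and $Z''$. The number of elements that have become dead is at least
$$
\#A_i/8=T\eta\#A_i\ge\max(Tu,\gamma\#A).
$$
This proves $(*)$ and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
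Since $m>0$, we can computably identify the tuples $(x_1,\dots,x_m,y)$ with the natural numbers so that the even numbers correspond to the tuples with empty $y$. Then every set of even numbers is the graph of a partial function. We will enumerate a family of sets of even numbers, named by binary strings and initially empty. It defines a numbering $\psi$, in which the graph of $\psi_w$ is the set named $w$. Let $\hat\imath$ denote a computable prefix-free code of a positive integer $i$, with $|\hat\imath|\le2\log i+1$.

For all integers $k\ge r\ge1$ we define a game $G_{r,k}$. Let $T=2^{r+2}$, let $M$ be given by Lemma~\ref{lem}, and let $\mu=\lceil\log M\rceil$. These numbers depend only on $r$. Put
\begin{gather*}
K=2^{k-r},\qquad D=2^{n(k)},\qquad B=\{p:|p|\le k\},\\
Q=\{q:|q|<k-r-\mu\},\qquad N(p)=(L(p)\cup\{p\})\cap Q.
\end{gather*}
The three inequalities required of the parameters hold. Bob's set $W_p$ is the part of the graph of $\phi_p$ enumerated so far. Alice's sets $X_a$ are those named $0\hat ru$ with $|u|=k-r$. Her sets $S_j$ are the first $MD$ of those named $1\hat r\hat dv$ with $d=d(k)$ and $|v|=n(k)+\mu$. The pair $(n(k),d(k))$ determines $k$, so different games use different names. The parameters and the names of $G_{r,k}$ depend only on $r$, $k$ and the values of $L$ on strings of length at most $k$.

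By Shoenfield's limit lemma there are uniformly computable list functions $L_t$ such that, for each $p$, we have $L_t(p)=L(p)$ for all large $t$.

\textbf{The algorithm enumerating $\psi$.} At stage $t$ consider all games $G_{r,k}$ with $r\le k\le t$, computing their parameters and names from $L_t$ in place of $L$. Bob's sets are given by $t$ steps of the enumeration of $\phi$. If $k=t$, or if $L_t$ and $L_{t-1}$ differ on a string of length at most $k$, start a new play of $G_{r,k}$, taking the current contents of the sets as the initial position. Otherwise continue the old play. In either case make one move for Alice according to Lemma~\ref{lem}.
\textbf{End of the algorithm.}

At each stage different games use different names, and a game keeps its names unless it is restarted. So no play is disturbed by another game. Each game is restarted finitely many times. Its last play has the true parameters and goes on forever, and Alice wins it.

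By the Kolmogorov property there is $c_0$ with $C_\phi(f)\le C_\psi(f)+c_0$ for all $f$. Fix $r$ so large that $1+|\hat r|+c_0\le r$, and consider the last play of $G_{r,k}$ for any $k\ge r$. Each $X_a$ is the graph of a function that has a $\phi$-program of length at most $1+|\hat r|+(k-r)+c_0\le k$. Thus (W1) fails, and (W2) holds for some $p$ and $j$.

The graph of $\phi_p$ is the finite set $S_j$. The name of that set shows that
$$
C_\phi(\phi_p)\le1+|\hat r|+(2\log d(k)+1)+n(k)+\mu+c_0\le n(k)+2\log d(k)+r+\mu+1.
$$
By (W2), the set $L(p)\cup\{p\}$ has no program for $\phi_p$ shorter than $k-r-\mu$. In particular, $k-r-\mu\le|p|\le k$. The theorem follows with $c=r+\mu+1$.
\end{proof}

\begin{remark}
The same proof applies to numberings of enumerable sets with the Kolmogorov property, with $W_p$ the set enumerated by $p$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:goedel}]
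We combine the counting argument of~\cite{v} with the restarts used above. Again we build a numbering $\psi$ from named sets of even numbers, and $W_p$ is the enumerated part of the graph of $\phi_p$. Let $X_u$ be the set named $0u$, and $S_v$ the set named $1v$.

As in~\cite{v}, the construction may use a translator $\tau$ from $\psi$ to $\phi$. Indeed, let $\tau_0$ translate into $\phi$ the numbering in which $\hat rw$ denotes the function with program $w$ in the $r$th numbering. By Kleene's fixed point theorem we may use an index $r$ of $\psi$ and put $\tau(w)=\tau_0(\hat rw)$.

Let $\ell(p)=\lceil\log(\#L(p)+2)\rceil$ and $I_k=\{\ell(p):k\le|p|\le2k\}$. Call $k$ \emph{selected} if $I_k$ is disjoint from $I_{k'}$ for all selected $k'<k$. Since $\ell(p)\to\infty$, infinitely many $k$ are selected.

\textbf{The procedure for a selected $k$.} It uses the sets $X_u$ with $|u|=k$ and $S_v$ with $|v|\in I_k$. Let $Z$ be their current union. Set $S_v:=Z\cup\{h_v\}$, where the $h_v$ are distinct even numbers outside $Z$. Initially no string is bound. For each $u$ in turn let $p=\tau(0u)$, and do the following.
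\begin{itemize}
\item If $|p|>2k$, abandon the procedure.
\item If $k\le|p|\le2k$, let $N=\{q\in L(p):|q|<k\}$ and $l=\ell(p)$.
\item If $|p|<k$, let $N=\{p\}$ and $l=\min I_k$.
\end{itemize}
Choose $v$ of length $l$ to which no element of $N$ is bound. Set $X_u:=S_v$, wait until $W_q=S_v$ for some $q\in N$, and bind this $q$ to $v$.
\textbf{End of the procedure.}

If $q$ is bound to $v$, then $h_v\in W_q$, so $q$ is never bound to another string. As $\#N<2^l$, a suitable $v$ always exists, and every completed wait binds a new string of length less than $k$.

At stage $t$ we run one step of the procedure for each $k\le t$ that is selected according to $L_t$. We restart it whenever the approximation changes on a string of length at most $2k$. Procedures running at the same stage use disjoint names. So each truly selected $k$ has a last run, which uses the true lists and is never disturbed.

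For large $k$ that run is not abandoned, since $|\tau(0u)|\le k+O(1)$. There are $2^k$ strings $u$ and only $2^k-1$ strings to bind, so some wait never ends. For the corresponding $p$ and $v$, the graph of $\phi_p$ is $S_v$, and $N$ contains no program for $\phi_p$. This excludes the case $|p|<k$. Hence $|p|\ge k$, $C_{\phi,L(p)}(\phi_p)\ge k\ge|p|-O(1)$, and $C_\phi(\phi_p)\le|v|+O(1)=\ell(p)+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:strings}]
As in~\cite{bmvz}, the lists come from on-line matching. We use the following result of Feldman, Friedman and Pippenger~\cite[Proposition~1]{ffp}; see also~\cite{bz}. Suppose that in a finite bipartite graph every set of $u\le2K$ left nodes has at least $2u$ neighbors. Then there is a strategy that, receiving up to $K$ distinct left nodes one by one, immediately matches each of them to a neighbor not used before.

Fix an integer $r\ge12$ with $2^{\alpha r}\ge5$, and let $\lambda=2^r$. For $i\ge1$, \emph{level $i$} is the set of strings of length $ir+1$. We need a bipartite graph $\Gamma_i$ whose left nodes are the $2\lambda^{i+1}$ strings of level $i+1$ and whose right nodes are the $\lambda^i$ strings of level $i$ that begin with~1. It must have left degree at most~5 and satisfy the above condition with $K=\lambda^{i-1}$.

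Let each left node choose five neighbors independently and uniformly. For $1\le u\le2K$ put $\theta=2u/\lambda^i\le4/\lambda$. The probability that some $u$ left nodes have fewer than $2u$ neighbors is at most
$$
\binom{2\lambda^{i+1}}{u}\binom{\lambda^i}{2u}\theta^{5u}
\le\Bigl(\frac{4e\lambda}{\theta}\cdot\frac{e^2}{\theta^2}\cdot\theta^5\Bigr)^u
\le\Bigl(\frac{64e^3}{\lambda}\Bigr)^u<3^{-u}.
$$
These bounds sum to less than~1, so $\Gamma_i$ exists. Given $i$, we can find the graph and its matching strategy by exhaustive search.

Let $V$ be any machine with the Kolmogorov property. Say that $x$ \emph{qualifies} for level $i$ if $C_V(x)<(i-1)r$. Fewer than $\lambda^{i-1}$ strings do so.

\textbf{The algorithm enumerating the graph of $U$.} Run all $V$-programs in parallel. When $x$ first appears as an output, pick a level for which it is now known to qualify. Take an unused string $p$ of that level that begins with~0, and set $U(p)=x$. From then on, whenever the shortest $U$-program $p$ assigned to $x$ lies in level $i+1$ and $x$ is known to qualify for level $i$, submit $p$ to the matching strategy of $\Gamma_i$, and set $U(q)=x$ for its match $q$.
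\textbf{End of the algorithm.}

Each $x$ receives at most one program per level, and only in levels for which it qualifies. So the strings beginning with~0 never run out, and $\Gamma_i$ receives fewer than $\lambda^{i-1}$ requests, all distinct. Eventually $x$ receives a program in the lowest level for which it qualifies. Thus $C_U(x)\le C_V(x)+2r+1$. The empty string is a non-halting program, and $U$ has the Kolmogorov property.

Direct the edges of all $\Gamma_i$ from left to right. Let $L(p)$ be the set of strings reachable from $p$, including $p$ itself. The $U$-programs for any $x$ form a directed path ending at the shortest one, so $L(p)$ contains a shortest program for $U(p)$ whenever $U(p)$ is defined. If $p$ lies in level $i$, then
$$
\#L(p)\le1+5+\dots+5^{i-1}\le2^{\alpha ri}\le2^{\alpha|p|}.
$$
For all other $p$ we have $L(p)=\{p\}$.
\end{proof}

\end{document}
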